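\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,bookmarks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{problem}[lemma]{Problem}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\UConf}{\operatorname{UConf}}
\newcommand{\St}{\operatorname{St}}

\title{Asphericity and torsion in configuration spaces of continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which compact connected finite-dimensional ANRs have aspherical configuration spaces. For each $n\geq 2$, the space of $n$ distinct points is aspherical exactly when the ANR embeds in an aspherical surface, and exactly when its $n$-strand braid group is torsion-free.

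The positive direction needs no local regularity. We show that every subset of the plane, and every one-dimensional metrizable space, has aspherical configuration spaces and torsion-free braid groups. This extends the Cannon--Conner--Zastrow theorem from one point to any number of points. The negative direction gives a converse to the Borsuk--Ulam theorem: a compact absolute retract is planar if and only if every map to it from the $2$-sphere identifies two antipodal points.
\end{abstract}

\maketitle

\section{Introduction}

Given a metrizable space $X$, write
\[
\Conf_n(X)=\{(x_1,\ldots,x_n)\in X^n : x_i\neq x_j \text{ for } i\neq j\}
\]
for its ordered configuration space, $\UConf_n(X)=\Conf_n(X)/S_n$ for the unordered one, and $B_n(X)=\pi_1(\UConf_n(X))$ for its braid group. A space is \emph{aspherical} if all maps to it from spheres of dimension at least $2$ are null-homotopic. This holds for $\Conf_n(X)$ if and only if it holds for $\UConf_n(X)$.

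We study the question of which spaces have aspherical configuration spaces. Two families are classical: surfaces other than $S^2$ and $\RP^2$, by Fadell--Neuwirth \cite{FN}, and graphs, by Ghrist, Abrams and \'Swi\k{a}tkowski \cite{Ghrist,Abrams,Swiatkowski}. Beyond these, the closest results that we know are of two kinds. An--Park \cite{AP} proved that a finite connected simplicial complex other than $S^2$ and $\RP^2$ has torsion-free braid groups if and only if it embeds in a surface. For spaces that are not polyhedra there is the case $n=1$: one-dimensional spaces are aspherical by Curtis--Fort \cite{CF57}, and planar sets are aspherical by Zastrow and Cannon--Conner--Zastrow \cite{CCZ}.

We answer the question for all compact connected finite-dimensional ANRs, and we extend both one-point theorems to every $n$. The proofs rest on three constructions.
\begin{itemize}
\item After an arbitrarily small homotopy, a map from a sphere to a planar set factors through a compact surface with a finite graph attached at finitely many boundary points. The surface embeds in the planar set, though the graph need not (\S\ref{sec:key}).
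\item Deleting the attaching points one at a time shows that the corresponding space of configurations is aspherical (\S\ref{sec:deletion}).
\item Near a non-planar point of a locally simply connected Peano continuum, two particles can be exchanged by a braid of order two (\S\ref{sec:involutions}).
\end{itemize}

\begin{remark}[Conventions]
Statements about fundamental groups are meant at every basepoint. Surfaces have no boundary unless we say otherwise. A space is \emph{locally planar} if each point has a neighborhood that embeds in $\R^2$. It is \emph{locally simply connected} if each neighborhood $U$ of a point contains a smaller one whose loops are all null-homotopic in $U$. A \emph{Peano continuum} is a compact, connected, locally connected metrizable space. An \emph{$\epsilon$-homotopy} is one whose tracks have diameter less than $\epsilon$.
\end{remark}

Our main results are the following three applications.

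\subsection{Application 1: planar and one-dimensional sets}

\begin{theorem}\label{thm:aspherical}
Let $X$ be a metrizable space that is locally planar or has dimension at most $1$. Suppose that no component of $X$ is homeomorphic to $S^2$ or $\RP^2$. Then for every $n$ the space $\Conf_n(X)$ is aspherical and the group $B_n(X)$ is torsion-free.
\end{theorem}

The theorem covers every subset of $\R^2$, such as the Sierpi\'nski carpet or a filled Julia set, as well as non-planar curves such as the Menger sponge.

\begin{remark}
The Fadell--Neuwirth projections are not fibrations in this setting. Nor can $X$ be replaced by its neighborhoods in the plane: a tripod has free braid groups, while the disks around it have Artin's braid groups. The planar case also does not reduce to the one-dimensional case, since a Sierpi\'nski carpet with one hole filled is not homotopy equivalent to any one-dimensional set \cite{CCZ}.

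The usual deduction of torsion-freeness from asphericity is unavailable too, because singular homology need not vanish above the dimension of a space \cite{BM}. We prove the two assertions together.
\end{remark}

\subsection{Application 2: the classification for ANRs}
Every compact connected ANR, and in particular every finite connected CW complex, is a locally simply connected Peano continuum. The classification holds in this larger class.

\begin{theorem}\label{thm:classification}
Let $X$ be a finite-dimensional, locally simply connected Peano continuum, and fix $n\geq 2$. The following are equivalent.
\begin{enumerate}
\item $\Conf_n(X)$ is aspherical.
\item $B_n(X)$ is torsion-free.
\item $X$ is locally planar, and is homeomorphic to neither $S^2$ nor $\RP^2$.
\item $X$ embeds in an aspherical surface.
\end{enumerate}
In particular, conditions \textup{(1)} and \textup{(2)} do not depend on $n$.
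\end{theorem}

\begin{remark}
The equivalence of (3) and (4) comes from Bajguz's embedding theorem \cite{Bajguz}, recalled in \S\ref{sec:applications}. For simplicial complexes, the torsion criterion is that of An--Park, and asphericity needs only the graph-of-spaces argument of \S\ref{sec:deletion}. The main content of Theorem \ref{thm:classification} thus lies beyond polyhedra. An--Park obtain torsion from an embedded disk with an arc attached to its center. That source is not available for ANRs, as Borsuk constructed a two-dimensional absolute retract containing no disk \cite{Borsuk}.
\end{remark}

Neither finite dimension nor local simple connectivity can be dropped. The Hilbert cube has contractible ordered configuration spaces, and the Menger sponge satisfies (1) and (2) by Theorem \ref{thm:aspherical}. Neither space is locally planar. We do not know the answer to the following.

\begin{problem}
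Are conditions \textup{(1)} and \textup{(2)} equivalent for all finite-dimensional Peano continua?
\end{problem}

\subsection{Application 3: a converse to the Borsuk--Ulam theorem}
Say that $X$ has the \emph{Borsuk--Ulam property} if for every map $h\colon S^2\to X$ there is a point $z$ with $h(z)=h(-z)$. Planar sets have this property. Among absolute retracts it characterizes them.

\begin{theorem}\label{thm:BU}
A locally simply connected Peano continuum, of any dimension, has the Borsuk--Ulam property if and only if it embeds in a connected surface other than $S^2$. In particular, a compact absolute retract has the Borsuk--Ulam property if and only if it embeds in $\R^2$.
\end{theorem}

\begin{remark}
Skopenkov \cite{Skopenkov} showed that a Peano continuum $X$ is planar if and only if there is an equivariant map $\Conf_2(X)\to S^1$. Theorem \ref{thm:BU} says that for an absolute retract the failure of this condition is always witnessed by an equivariant map $S^2\to\Conf_2(X)$. Like Skopenkov, we use Claytor's planarity criterion.
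\end{remark}

\section{Key Lemma}\label{sec:key}

Throughout this section $X$ is a compact metric space of one of two types:
\begin{enumerate}
\item[(a)] $X$ is a subset of a surface $\Sigma$, each component of which has universal cover $\R^2$;
\item[(b)] $\dim X\leq 1$.
\end{enumerate}
Let $X^\circ$ be the interior of $X$ in $\Sigma$ in case (a), and the empty set in case (b).

Given a map $g\colon K\to X$, call a point $x\in K$ \emph{free} if $g^{-1}(g(x))=\{x\}$. We call $g$ a \emph{model} if the following hold:
\begin{itemize}
\item $K=S\cup\Gamma$, where $\Gamma$ is a finite graph and $S$ is a compact surface, possibly empty, disconnected or with boundary, having no component homeomorphic to $S^2$ or $\RP^2$;
\item $S\cap\Gamma$ is a set of vertices of $\Gamma$ lying on $\partial S$;
\item $S$ has a neighborhood in $K$ consisting of free points.
\end{itemize}
No condition other than continuity is placed on $g$ along the rest of $\Gamma$.

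\begin{lemma}\label{lem:key}
Let $M$ be a finite simplicial complex, and let $f\colon M\to X$ be trivial on the fundamental group of each component. For every $\epsilon>0$, the map $f$ is $\epsilon$-homotopic to a map that factors through a model $g\colon K\to X$.
\end{lemma}

In case (b) this is a finite form of the known factorization of maps through dendrites; see \cite{CF57,CCZ}. The substance is in case (a).

Call a subset $U\subseteq X$ \emph{incompressible} if it is aspherical and $\pi_1(U)\to\pi_1(X)$ is injective. We use the following published facts.
\begin{enumerate}
\item[(F1)] Every subset of $\R^2$ is aspherical \cite{CCZ}.
\item[(F2)] If a loop $\alpha$ is null-homotopic in a set $Y\subseteq\R^2$, then it is null-homotopic in $Y\cap I(\alpha)$. Here $I(\alpha)$ is the complement of the unbounded component of $\R^2\setminus\alpha(S^1)$ \cite[Lemma 13]{FZ}.
\item[(F3)] A proper compact subset of a connected surface has locally free fundamental group \cite[Corollary 7]{FZ}.
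\item[(F4)] In case (b), every subset of $X$ is incompressible and $\pi_1(X)$ is locally free \cite{CF57,CF59,CC}.
\end{enumerate}
Fundamental groups of closed aspherical surfaces are torsion-free, so (F3) and (F4) show that $\pi_1(X)$ is torsion-free in both cases.

\begin{lemma}\label{lem:incompressible}
In case \textup{(a)}, let $O\subseteq\Sigma$ be an open set with simply connected components. Then $X\cap O$ is incompressible.
\end{lemma}

\begin{proof}
We may assume that $O$ and $\Sigma$ are connected. Then $O$ lifts homeomorphically to an open set $\widetilde O$ in the universal cover $\R^2$, so $X\cap O$ is aspherical by (F1).

A loop in $X\cap O$ that is null-homotopic in $X$ lifts to a loop $\alpha$ in $\widetilde O$ that is null-homotopic in the preimage $\widetilde X$ of $X$. The complement of $\widetilde O$ in $\R^2\cup\{\infty\}$ is connected, so $I(\alpha)\subseteq\widetilde O$. By (F2), $\alpha$ is null-homotopic in $\widetilde X\cap\widetilde O\cong X\cap O$.
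\end{proof}

For an indexed cover $\{U_v\}$ and a nonempty set $c$ of indices, put
\[
U_c=\bigcap_{v\in c}U_v,\qquad U_v^*=\bigcup_{w\neq v}(U_v\cap U_w).
\]

\begin{lemma}\label{lem:cover}
For every $\epsilon>0$ there is a finite open cover $\{U_v\}$ of $X$ by sets of diameter less than $\epsilon$ such that
\begin{enumerate}
\item $U_c=\emptyset$ whenever $|c|\geq 4$;
\item every $U_c$ is incompressible;
\item for every $v$, either $U_v\subseteq X^\circ$ or $U_v^*$ is incompressible.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (b), take a fine open cover without triple intersections and apply (F4).

In case (a), triangulate $\Sigma$ so finely that the open star of each vertex meets $X$ in a set of diameter less than $\epsilon$. Let $N$ be the union of the $1$-skeleton and the triangles contained in $X$. Since $X$ is closed, every other triangle $t$ has an interior point $z_t\notin X$. Let $Z$ be the set of these points. Radial projection from $z_t$ in each such triangle defines a retraction
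\[
r\colon\Sigma\setminus Z\to N,
\]
and $r^{-1}(A)$ deformation retracts onto $A$ for every $A\subseteq N$.

For a vertex $v$ let $U_v=X\cap r^{-1}(\St v)$, where $\St$ denotes the open star in $N$, and discard the empty sets. This is a finite open cover of $X$. It has the required mesh, since $U_v$ lies in the open star of $v$ in $\Sigma$. If $c$ does not span a simplex of $N$ then $U_c$ is empty, which gives (1). If it does, then $U_c=X\cap r^{-1}(\St c)$. The open set $r^{-1}(\St c)$ is contractible, so Lemma \ref{lem:incompressible} gives (2).

If all triangles at $v$ lie in $X$, then $U_v\subseteq X^\circ$. Otherwise the link of $v$ in $N$ is a proper subcomplex of a circle, so $\St v\setminus\{v\}$ has contractible components. Lemma \ref{lem:incompressible} then applies to $U_v^*=X\cap r^{-1}(\St v\setminus\{v\})$, which gives (3).
\end{proof}

The plan is to lift this cover to a universal cover of $X$ and replace each piece by a contractible complex. Condition (3) will allow us to use trees for all pieces that do not lie over $X^\circ$.

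\begin{proof}[Proof of Lemma \ref{lem:key}]
It suffices to produce a $2\epsilon$-homotopy. Fix a cover as in Lemma \ref{lem:cover}, and subdivide $M$ so that $f$ maps every closed simplex into some $U_v$.

\emph{Step 1: sheets.} The space $X$ need not have a universal cover, so we pass to its singular complex. For $U\subseteq X$ let $U_\bullet$ be the geometric realization of the singular simplicial set of $U$. It is a subcomplex of $X_\bullet$, the evaluation map $U_\bullet\to U$ is a weak equivalence, and $(U\cap U')_\bullet=U_\bullet\cap U'_\bullet$. Let $E\to X_\bullet$ be the disjoint union of the universal covers of the components, and let $p\colon E\to X$ be its composite with evaluation.

A \emph{sheet of type $c$} is a component of the preimage of $(U_c)_\bullet$ in $E$. We regard the type as part of the data of a sheet. Since $U_c$ is incompressible, each such sheet is a contractible CW complex, and $p$ maps it into $U_c$. For sheets $s,s'$ of types $c,c'$, write $s'<s$ if $c'\supsetneq c$ and $s'\subseteq s$.

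\emph{Step 2: a complex $L$.} We build a simplicial complex $L$ as a union of contractible subcomplexes $L_s$, one for each sheet, with $L_{s'}\subseteq L_s$ whenever $s'<s$. We proceed by decreasing size of the type $c$ of $s$. Put
\[
\Lambda_s=\bigcup_{s'<s}L_{s'}.
\]
Let $L_s$ be the cone on $\Lambda_s$ with a new vertex as apex, except when $c=\{v\}$ and $U_v\not\subseteq X^\circ$. The cone on the empty set is a point. Thus $L_s$ is a point when $|c|=3$, and a cone on a discrete set when $|c|=2$. When $|c|=1$, the complex $\Lambda_s$ is the bipartite graph whose vertices are the sheets $s'<s$ and whose edges are the relations $s''<s'$ among them.

We claim that in the exceptional case $\Lambda_s$ is a forest. Let $Y\subseteq s$ be the union of the sheets $s'<s$ whose types have the form $\{v,w\}$. No three of these sheets meet, by Lemma \ref{lem:cover}(1). The components of their pairwise intersections are exactly the sheets $s''<s$ with types of size three. All these pieces are contractible, so $Y\simeq\Lambda_s$.

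On the other hand, $Y$ is a union of components of the preimage in $E$ of
\[
\bigcup_{w\neq v}(U_v\cap U_w)_\bullet\ \subseteq\ (U_v^*)_\bullet .
\]
This inclusion is a homotopy equivalence, because the sets $U_v\cap U_w$ form an open cover of $U_v^*$. As $U_v^*$ is incompressible, every component of $Y$ is contractible. This proves the claim.

In the exceptional case we may therefore let $L_s$ be the tree obtained by joining a new vertex to one vertex in each component of $\Lambda_s$. This completes the construction. The complex $L$ has dimension at most $2$, and each of its triangles lies in some $L_s$ of type $\{v\}$ with $U_v\subseteq X^\circ$.

\emph{Step 3: factoring through $L$.} Since sheets are contractible, the same induction produces a map $\widetilde g\colon L\to E$ with $\widetilde g(L_s)\subseteq s$ for all $s$. Set $g_0=p\circ\widetilde g$. It maps every closed triangle of $L$ into $X^\circ$.

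Order the vertices of $M$. The restrictions of $f$ to simplices are then singular simplices, and so define a lift of $f$ to $X_\bullet$. This lift is trivial on fundamental groups, so it lifts further to $\widetilde f\colon M\to E$. For a closed simplex $\tau$ of $M$ let
\[
c(\tau)=\{v: f(\tau)\subseteq U_v\},
\]
and let $s(\tau)$ be the sheet of type $c(\tau)$ containing $\widetilde f(\tau)$. If $\tau'$ is a face of $\tau$, then $s(\tau')\leq s(\tau)$.

As each $L_s$ is contractible, induction over skeleta gives a map $f'\colon M\to L$ with $f'(\tau)\subseteq L_{s(\tau)}$. Both $\widetilde f$ and $\widetilde g\circ f'$ carry each $\tau$ into the contractible complex $s(\tau)$. A second induction over skeleta gives a homotopy between them that carries $\tau\times[0,1]$ into $s(\tau)$. Composing with $p$ yields an $\epsilon$-homotopy from $f$ to $g_0\circ f'$. We now replace $L$ by a finite subcomplex containing $f'(M)$.

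\emph{Step 4: passing to a model.} Let $T$ be the union of the closed triangles of $L$. If $T$ is empty, then $g_0$ is already a model, with $S=\emptyset$. Otherwise we are in case (a). Choose a compact piecewise linear subsurface $S\subseteq X^\circ$, possibly with boundary, such that $g_0(T)\subseteq S\setminus\partial S$ and $\partial S$ misses the images of the vertices of $L$. No component of $S$ is $S^2$ or $\RP^2$, since the same is true of $\Sigma$.

The curves $\partial S$ lie in the open subset $X^\circ$ of $\Sigma$, where general position is available. We may thus change $g_0$ by an $\epsilon$-homotopy in $X$, fixed on $T$ and on the vertices, to achieve the following: the set $F=g_0^{-1}(\partial S)$ is finite, $g_0$ is injective on $F$, and near each point of $F$ the map $g_0$ parametrizes an embedded arc crossing $\partial S$.

Now $\Gamma=L\setminus g_0^{-1}(S\setminus\partial S)$ is a finite graph having the points of $F$ among its leaves. Glue $\Gamma$ to $S$ along $g_0|_F$ to obtain $K$. Let $g\colon K\to X$ be the inclusion on $S$ and $g_0$ on $\Gamma$. Then $g_0$ factors through $g$, by the map $L\to K$ that equals $g_0$ on $g_0^{-1}(S)$ and the identity on $\Gamma$.

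The points of $S$ are free, since $g(\Gamma\setminus F)$ misses $S$. For $a\in F$, choose an open neighborhood $J$ of $a$ in $\Gamma$ on which $g$ is injective. The compact set $g(\Gamma\setminus J)$ misses $g(a)$, so all points of $J$ close enough to $a$ are free. Hence $g$ is a model.
\end{proof}

\section{Deletion}\label{sec:deletion}

A model need not be injective, so we only consider those configurations in it that remain configurations in $X$. For a map $g\colon K\to X$ to a metric space, put
\[
\Conf_n(g)=\{(x_1,\ldots,x_n)\in K^n : g(x_i)\neq g(x_j)\text{ for }i\neq j\}
\]
and $\UConf_n(g)=\Conf_n(g)/S_n$. We will show that these spaces are aspherical when $g$ is a model. For the graph part we use the nonpositive curvature argument of Abrams \cite{Abrams}; see also Ghrist--LaValle \cite{GL} for general pairwise constraints.

\begin{lemma}\label{lem:graph}
If $K$ is a finite graph with finitely many points removed, then $\Conf_n(g)$ is aspherical for every map $g\colon K\to X$.
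\end{lemma}

\begin{proof}
It suffices to show that each compact set $C\subseteq\Conf_n(g)$ lies in an aspherical subspace. Choose a finite graph $\Gamma\subseteq K$ with $C\subseteq\Gamma^n$, and choose $\delta>0$ such that $d(g(x_i),g(x_j))\geq\delta$ for all $x\in C$ and $i\neq j$. Subdivide $\Gamma$ so that it is simplicial and the image of each edge has diameter less than $\delta/2$. Let $D$ be the union of those products $c_1\times\cdots\times c_n$ of closed cells for which the sets $g(c_i)$ are pairwise disjoint. Then $C\subseteq D\subseteq\Conf_n(g)$.

Whether a cube belongs to $D$ is tested two coordinates at a time. So if some edges of $D$ at a vertex pairwise span squares of $D$, they span a cube of $D$. The vertex links are therefore flag complexes, and $D$ is aspherical by Gromov's link condition and the Cartan--Hadamard theorem \cite[Chapters II.4 and II.5]{BH}.
\end{proof}

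The next lemma decomposes a configuration space according to which particle is nearest to a given point. For graphs, such a decomposition underlies Ghrist's proof of asphericity \cite{Ghrist} and the deletion cofiber sequence of Agarwal--Banks--Gadish--Miyata \cite{ABGM}, who reduce to configurations with at most one particle near a vertex. An \cite{An} uses a version for finite complexes.

\begin{lemma}\label{lem:deletion}
Let $K$ be an open subset of a compact polyhedron, and let $g\colon K\to X$ be a map. Suppose that $a\in K$ has a neighborhood of free points, and that the link of $a$ has contractible components. Let $g'$ be the restriction of $g$ to $K\setminus\{a\}$. If $\Conf_n(g')$ and $\Conf_{n-1}(g')$ are aspherical, then so is $\Conf_n(g)$.
\end{lemma}

\begin{proof}
Choose a closed cone neighborhood of $a$ consisting of free points, with base $\Lambda$. Let $\rho\colon K\to[0,1]$ be the cone coordinate, vanishing at $a$ and extended by $1$ outside the cone. Let $C=\rho^{-1}[0,1)$ be the open cone. For $y\in K^{n-1}$ put $\mu(y)=\min_j\rho(y_j)$, with $\mu=1$ if $n=1$. Write $\phi_i$ for the map that forgets the $i$th coordinate.

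The space $\Conf_n(g)$ is covered by the open set $A=\Conf_n(g')$ and the pairwise disjoint open sets
\[
A_i=\{x\in\Conf_n(g):\rho(x_i)<\mu(\phi_i(x))\},\qquad 1\leq i\leq n.
\]
Given $c\in C$ and $y\in\Conf_{n-1}(g')$, multiply the cone coordinate of $c$ by $\mu(y)$ and insert the resulting point in position $i$. The new point is free and differs from each $y_j$, so the result lies in $A_i$. This defines homeomorphisms
\[
C\times\Conf_{n-1}(g')\cong A_i,\qquad \Lambda\times(0,1)\times\Conf_{n-1}(g')\cong A\cap A_i.
\]
In particular $A$, $A_i$ and $A\cap A_i$ are aspherical.

The map $\phi_i$ takes each component of $A\cap A_i$ by a homotopy equivalence to a component of $\Conf_{n-1}(g')$. Moreover, $\phi_i$ maps both $A$ and $A_i$ to $\Conf_{n-1}(g')$. Hence the inclusions of $A\cap A_i$ into $A$ and $A_i$ are injective on fundamental groups. So $\Conf_n(g)$ is homotopy equivalent to a graph of aspherical spaces with $\pi_1$-injective attaching maps. Such a space is aspherical by Whitehead's theorem \cite[Theorem 1B.11]{Hatcher}.
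\end{proof}

\begin{corollary}\label{cor:model}
If $g\colon K\to X$ is a model, then $\UConf_n(g)$ is an aspherical CW complex with torsion-free fundamental group.
\end{corollary}

\begin{proof}
Write $K=S\cup\Gamma$ and $F=S\cap\Gamma$. The link of a point of $F$ is the disjoint union of an arc and a finite set, so Lemma \ref{lem:deletion} applies to these points one after another. For asphericity it therefore suffices to treat $g|_{K\setminus F}$, for all $n$.

Since the points of $S$ are free, $\Conf_n(g|_{K\setminus F})$ is a disjoint union of products
\[
\Conf_k(S\setminus F)\times\Conf_{n-k}(g|_{\Gamma\setminus F}).
\]
Pushing along a collar shows that the first factor is homotopy equivalent to $\Conf_k(S\setminus\partial S)$, which is aspherical by \cite{FN}. The second is aspherical by Lemma \ref{lem:graph}.

Finally, $S_n$ acts freely on $\Conf_n(g)$, and the quotient is an open subset of the polyhedron $K^n/S_n$. It is thus a finite-dimensional aspherical CW complex, so its fundamental group is torsion-free.
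\end{proof}

\section{Involutions}\label{sec:involutions}

We turn to the obstruction. An \emph{exchange sphere} in a metrizable space $U$ is a map $S^2\to\Conf_2(U)$ that intertwines the antipodal map with the exchange of the two coordinates. Such maps are exactly those of the form $z\mapsto(h(z),h(-z))$ with $h(z)\neq h(-z)$ for all $z$. So $U$ has an exchange sphere if and only if it fails the Borsuk--Ulam property.

Let $\Theta$ be the complete bipartite graph with parts $\{a,b\}$ and $\{p_1,p_2,p_3\}$, and let $C_i$ be its cycle that misses $p_i$. The following is a geometric form of a familiar relation between exchanges and one-particle motions in graph braid groups; compare \cite{AM}.

\begin{lemma}\label{lem:theta}
Suppose that $\Theta\subseteq U$ and that the three loops $C_i\times\{p_i\}$ are null-homotopic in $\Conf_2(U)$. Then $U$ has an exchange sphere.
\end{lemma}

\begin{proof}
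Consider the loop $\lambda$ in $\Conf_2(\Theta)$ given by
\[
(p_1,p_2)\to(p_1,p_3)\to(p_2,p_3)\to(p_2,p_1)\to(p_3,p_1)\to(p_3,p_2)\to(p_1,p_2),
\]
where in each step one particle rests and the other travels through $b$. The second half of $\lambda$ is the first half with the coordinates exchanged, so $\lambda\colon S^1\to\Conf_2(U)$ is equivariant.

Let $\lambda'$ be obtained by routing the three moves of the first particle through $a$ instead. Each rerouting changes the path by one of the loops $C_i\times\{p_i\}$, so $\lambda$ and $\lambda'$ are homotopic in $\Conf_2(U)$. Along $\lambda'$ the first particle stays in the closed star of $a$ and the second stays in the closed star of $b$. Contract the two stars radially and simultaneously. At all positive times the particles lie in the disjoint open stars of $a$ and $b$, so this contracts $\lambda'$ within $\Conf_2(\Theta)$.

Thus $\lambda$ extends over the upper hemisphere of $S^2$. Extend it over the lower hemisphere by equivariance.
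\end{proof}

\begin{lemma}\label{lem:kuratowski}
Let $v$ be a vertex of $K_5$ or $K_{3,3}$, and let $G$ be the complement of its open star. Suppose that $G$ is embedded in $U$ and that there is a set $Q\subseteq U\setminus G$ such that
\begin{enumerate}
\item every loop in $G$ is null-homotopic in $U\setminus Q$;
\item every neighbor $p\in G$ of $v$ is joined to $Q$ by a path in $U$ that meets $G$ only at $p$.
\end{enumerate}
Then $U$ has an exchange sphere.
\end{lemma}

\begin{proof}
Let $p$ be a neighbor of $v$, and let $C$ be a cycle of $G$ missing $p$. By (2), the loop $C\times\{p\}$ is freely homotopic in $\Conf_2(U)$ to $C\times\{q\}$ for some $q\in Q$. By (1), it is therefore null-homotopic.

In the case of $K_{3,3}$ we have $G=\Theta$, the neighbors of $v$ are the $p_i$, and Lemma \ref{lem:theta} applies.

In the case of $K_5$, the graph $G$ is complete on four vertices $a,b,p_1,p_2$, all of them neighbors of $v$. Let $p_3$ be the midpoint of $ab$, and let $\Theta$ be $G$ with the open edge $p_1p_2$ removed. The loops $C_1\times\{p_1\}$ and $C_2\times\{p_2\}$ are null-homotopic by the first paragraph. In $G\setminus\{p_3\}$, the cycle $C_3$ is homotopic to the product of the triangles $T_a=ap_1p_2$ and $T_b=bp_1p_2$, suitably oriented. Sliding the second particle along $ab$ carries $T_a\times\{p_3\}$ to $T_a\times\{b\}$, and carries $T_b\times\{p_3\}$ to $T_b\times\{a\}$. Both are null-homotopic, and hence so is $C_3\times\{p_3\}$. Again Lemma \ref{lem:theta} applies.
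\end{proof}

To find such graphs we use Claytor's extension of Kuratowski's theorem. The two \emph{Claytor curves} are built from $K_5$ and $K_{3,3}$ as follows. Remove an open subarc from one edge, leaving two loose ends. Form an infinite chain of copies of the resulting graph, gluing the second loose end of each copy to the first loose end of the next, with the copies converging to a new point $y$. Finally, add $y$ and attach an arc to it by one endpoint.

\begin{theorem}[Claytor \cite{Claytor}]\label{thm:claytor}
A Peano continuum that does not embed in $S^2$ contains a copy of $K_5$, of $K_{3,3}$, or of one of the two Claytor curves.
\end{theorem}

\begin{proposition}\label{prop:exchange}
Let $X$ be a locally simply connected Peano continuum, and let $x\in X$ have no neighborhood that embeds in $\R^2$. Then every neighborhood $U$ of $x$ has an exchange sphere.
\end{proposition}

\begin{proof}
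We may assume that $U$ is open and path connected. Choose $q\in U\setminus\{x\}$, and a neighborhood $V\subseteq U\setminus\{q\}$ of $x$ whose loops are null-homotopic in $U\setminus\{q\}$. A Peano continuum is a finite union of arbitrarily small Peano continua \cite[Chapter VIII]{Nadler}. Taking the union of those that contain $x$, we find a Peano continuum $P\subseteq V$ that is a neighborhood of $x$. It does not embed in $S^2$, so Theorem \ref{thm:claytor} applies to it.

Suppose first that $P$ contains a copy $H$ of $K_5$ or $K_{3,3}$. Follow a path in $U$ from $q$ until it first meets $H$, at a point $z$. Choose a vertex $v$ of $H$ whose open star contains $z$, and let $G$ be the complement of that open star. From any neighbor of $v$ we can travel through the open star to $z$, and then back along the path to $q$. So Lemma \ref{lem:kuratowski} applies with $Q=\{q\}$.

Suppose instead that $P$ contains a Claytor curve. Let $Q$ consist of the unglued loose end of the first copy and the far endpoint of the attached arc. The limit point $y$ has a neighborhood in $U\setminus Q$ whose loops are null-homotopic in $U\setminus Q$. Choose a copy in the chain that lies in this neighborhood. Let $vw$ be its broken edge, and let $G$ be the subgraph spanned by the original vertices other than $v$.

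From $w$ we can follow its part of the broken edge and continue along the curve to one point of $Q$. From any other neighbor of $v$ we can go to $v$, follow the other part of the broken edge, and continue to the other point of $Q$. These paths meet $G$ only at their starting points, so Lemma \ref{lem:kuratowski} applies.
\end{proof}

\section{Applications: asphericity and planarity}\label{sec:applications}

We need one more published result. It serves only to pass from locally planar spaces to subsets of surfaces. In particular, Theorem \ref{thm:aspherical} does not depend on it when $X$ is one-dimensional or is given as a subset of a surface.

\begin{theorem}[Bajguz \cite{Bajguz}]\label{thm:bajguz}
Every locally planar Peano continuum embeds in a closed connected surface.
\end{theorem}

If the embedding is not onto, we may remove a point from the surface. Hence a locally planar Peano continuum other than $S^2$ and $\RP^2$ embeds in a connected surface with universal cover $\R^2$.

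\begin{proof}[Proof of Theorem \ref{thm:aspherical}]
We prove the following statement.
\begin{quote}
If $M$ is a finite connected simplicial complex with finite fundamental group, then every map $\varphi\colon M\to\UConf_n(X)$ is null-homotopic.
\end{quote}
Taking $M=S^m$ with $m\geq2$ gives asphericity. A loop representing a braid $\beta$ with $\beta^k=1$, $k\geq 1$, extends over $M=S^1\cup_kD^2$, so the statement gives torsion-freeness as well.

Let $\widehat M=\{(m,x)\in M\times X:x\in\varphi(m)\}$, and let $f\colon\widehat M\to X$ be the second projection. The first projection is an $n$-sheeted covering of $M$. Thus $\widehat M$ is a finite simplicial complex whose components have finite fundamental groups. The image $Y=f(\widehat M)$ is a finite disjoint union of Peano continua, and $\varphi$ takes values in $\UConf_n(Y)$.

We check that $Y$ is of one of the two types of \S\ref{sec:key}. If $\dim X\leq1$, it is of type (b). Suppose that $X$ is locally planar. By invariance of domain, a copy of $S^2$ or $\RP^2$ in $X$ would be open as well as closed, and so would be a component. Hence no component of $Y$ is of this form. Applying Theorem \ref{thm:bajguz} to each component shows that $Y$ is of type (a).

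In either case $\pi_1(Y)$ is torsion-free, so $f\colon\widehat M\to Y$ is trivial on fundamental groups. Fix a metric on $Y$. By compactness there is $\delta>0$ such that distinct points of each configuration $\varphi(m)$ are at distance at least $\delta$. By Lemma \ref{lem:key}, $f$ is $(\delta/2)$-homotopic to a composite
\[
\widehat M\longrightarrow K\overset{g}{\longrightarrow}Y
\]
in which $g$ is a model. The $n$ points of any fiber of $\widehat M\to M$ have distinct images throughout this homotopy. It therefore defines a homotopy from $\varphi$ to a composite
\[
M\longrightarrow\UConf_n(g)\longrightarrow\UConf_n(Y).
\]
By Corollary \ref{cor:model}, the middle space is aspherical with torsion-free fundamental group. The first map is thus trivial on $\pi_1$, and hence null-homotopic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
Theorem \ref{thm:bajguz} shows that (3) implies (4). The converse holds because a closed surface embedded in another surface is a component of it. By Theorem \ref{thm:aspherical}, (3) implies (1) and (2). It remains to show that both (1) and (2) fail when (3) does.

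If $X$ is $S^2$ or $\RP^2$, then $B_n(X)$ has torsion \cite{FVB,VB}. The manifold $\UConf_n(X)$ is then not aspherical.

Now suppose that $x\in X$ has no planar neighborhood. Choose distinct points $q_3,\ldots,q_n$ of $X\setminus\{x\}$. By Proposition \ref{prop:exchange}, their complement has an exchange sphere. Appending the $q_i$ as stationary particles gives a map
\[
\Phi\colon S^2\to\Conf_n(X)
\]
that intertwines the antipodal map with the transposition $(1\,2)$. It descends to a map $\RP^2\to\UConf_n(X)$. The image of the generator of $\pi_1(\RP^2)$ induces a nontrivial permutation, so it is a braid of order two. Thus (2) fails.

Suppose that (1) held. Then any equivariant map $S^m\to\Conf_n(X)$ with $m\geq2$ would extend over the upper hemisphere of $S^{m+1}$, and then equivariantly over all of $S^{m+1}$. Since $X$ is compact and finite-dimensional, it embeds in $\R^d$ for some $d\geq2$. Extend $\Phi$ equivariantly to $S^d$ and take the difference of its first two coordinates. The result is an odd map $S^d\to\R^d\setminus\{0\}$, contrary to the Borsuk--Ulam theorem. Thus (1) fails.
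\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BU}]
Suppose that $X$ has the Borsuk--Ulam property. Then $X$ is not $S^2$, and it is locally planar by Proposition \ref{prop:exchange}. By Theorem \ref{thm:bajguz} it embeds in a closed connected surface. If that surface is $S^2$, the embedding is not onto, and $X$ embeds in $\R^2$.

The converse is classical, and we recall the argument. Let $\Sigma\neq S^2$ be a connected surface, and lift a map $h\colon S^2\to\Sigma$ to a map $\widetilde h$ into the universal cover. If the cover is $\R^2$, apply the Borsuk--Ulam theorem to $\widetilde h$. Otherwise $\Sigma=\RP^2$, and $\widetilde h$ is a self-map of the unit sphere. If $h(z)\neq h(-z)$ for all $z$, then $\widetilde h(z)+t\,\widetilde h(-z)$ is nonzero for all $t\in[-1,1]$. Normalizing gives a homotopy from an odd self-map of $S^2$ to an even one. This is impossible, since the former has odd degree and the latter has even degree.

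Finally, let $X$ be a compact absolute retract in a connected surface $\Sigma\neq S^2$. Since $X$ is simply connected and locally path connected, it lifts to a copy in the universal cover that meets each fiber at most once. This copy lies in $\R^2$ or is a proper subset of $S^2$, so $X$ is planar.
\end{proof}

\begin{thebibliography}{ABGM21}

\bibitem[Abr00]{Abrams}
A.~Abrams, \emph{Configuration spaces and braid groups of graphs}, Ph.D. thesis, University of California, Berkeley, 2000.

\bibitem[ABGM21]{ABGM}
S.~Agarwal, M.~Banks, N.~Gadish and D.~Miyata, \emph{Deletion and contraction in configuration spaces of graphs}, Algebr. Geom. Topol. \textbf{21} (2021).

\bibitem[An26]{An}
B.~H. An, \emph{Extending Goldberg's exact sequence to braid groups of graphs and simplicial complexes}, arXiv:2608.14350.

\bibitem[AM21]{AM}
B.~H. An and T.~Maci\k{a}\.zek, \emph{Geometric presentations of braid groups for particles on a graph}, Comm. Math. Phys. \textbf{384} (2021), 1109--1140.

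\bibitem[AP17]{AP}
B.~H. An and H.~W. Park, \emph{On the structure of braid groups on complexes}, Topology Appl. \textbf{226} (2017), 86--119.

\bibitem[Baj01]{Bajguz}
W.~Bajguz, \emph{On embedding curves in surfaces}, Rend. Circ. Mat. Palermo (2) Suppl. \textbf{66} (2001), 83--96.

\bibitem[BM62]{BM}
M.~G. Barratt and J.~Milnor, \emph{An example of anomalous singular homology}, Proc. Amer. Math. Soc. \textbf{13} (1962), 293--297.

\bibitem[Bor67]{Borsuk}
K.~Borsuk, \emph{Theory of retracts}, PWN, Warsaw, 1967.

\bibitem[BH99]{BH}
M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[CC06]{CC}
J.~W. Cannon and G.~R. Conner, \emph{On the fundamental groups of one-dimensional spaces}, Topology Appl. \textbf{153} (2006), 2648--2672.

\bibitem[CCZ02]{CCZ}
J.~W. Cannon, G.~R. Conner and A.~Zastrow, \emph{One-dimensional sets and planar sets are aspherical}, Topology Appl. \textbf{120} (2002), 23--45.

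\bibitem[Cla37]{Claytor}
S.~Claytor, \emph{Peanian continua not imbeddable in a spherical surface}, Ann. of Math. (2) \textbf{38} (1937), 631--646.

\bibitem[CF57]{CF57}
M.~L. Curtis and M.~K. Fort, Jr., \emph{Homotopy groups of one-dimensional spaces}, Proc. Amer. Math. Soc. \textbf{8} (1957), 577--579.

\bibitem[CF59]{CF59}
M.~L. Curtis and M.~K. Fort, Jr., \emph{The fundamental group of one-dimensional spaces}, Proc. Amer. Math. Soc. \textbf{10} (1959), 140--148.

\bibitem[FN62]{FN}
E.~Fadell and L.~Neuwirth, \emph{Configuration spaces}, Math. Scand. \textbf{10} (1962), 111--118.

\bibitem[FVB62]{FVB}
E.~Fadell and J.~Van Buskirk, \emph{The braid groups of $E^2$ and $S^2$}, Duke Math. J. \textbf{29} (1962), 243--257.

\bibitem[FZ05]{FZ}
H.~Fischer and A.~Zastrow, \emph{The fundamental groups of subsets of closed surfaces inject into their first shape groups}, Algebr. Geom. Topol. \textbf{5} (2005), 1655--1676.

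\bibitem[Ghr01]{Ghrist}
R.~Ghrist, \emph{Configuration spaces and braid groups on graphs in robotics}, in Knots, braids, and mapping class groups, AMS/IP Stud. Adv. Math. \textbf{24}, 2001, 29--40.

\bibitem[GL06]{GL}
R.~Ghrist and S.~M. LaValle, \emph{Nonpositive curvature and Pareto optimal coordination of robots}, SIAM J. Control Optim. \textbf{45} (2006), 1697--1713.

\bibitem[Hat02]{Hatcher}
A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem[Nad92]{Nadler}
S.~B. Nadler, Jr., \emph{Continuum theory: an introduction}, Marcel Dekker, 1992.

\bibitem[Sko98]{Skopenkov}
A.~Skopenkov, \emph{On the deleted product criterion for embeddability in $\R^m$}, Proc. Amer. Math. Soc. \textbf{126} (1998), 2467--2476.

\bibitem[\'Swi01]{Swiatkowski}
J.~\'Swi\k{a}tkowski, \emph{Estimates for homological dimension of configuration spaces of graphs}, Colloq. Math. \textbf{89} (2001), 69--79.

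\bibitem[VB66]{VB}
J.~Van Buskirk, \emph{Braid groups of compact $2$-manifolds with elements of finite order}, Trans. Amer. Math. Soc. \textbf{122} (1966), 81--97.

\end{thebibliography}

\end{document}
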